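\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[textwidth=6.1in,textheight=8.9in,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
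\newcommand{\cK}{\mathcal K}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fc}{\mathfrak c}
\newcommand{\LK}{L_{K(1)}}

\begin{document}
\title[THH of cyclotomic integers and the image of $J$]{The genuine THH of cyclotomic integers\\ and the image of $J$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime and let $F$ be a finite extension of $\Q_p$ inside $\Q_p(\zeta_{p^\infty})$. We show that $\THH(\cO_F;\Z_p)$ is an iterated cyclotomic shift of a connective image of $J$ spectrum. As a genuine commutative ring, it is the geometric fixed points of an equivariant image of $J$. No other $p$-adic field arises by shifting a trivial cyclotomic ring. The case $F=\Q_2$ supplies the missing prime in a theorem of Devalapurkar and Raksit, with two shifts in place of one. We deduce, also at $p=2$, a formula for the fiber of $\LK K(R)\to\LK K(\pi_0R)$ for every connective ring spectrum $R$.
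\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

Fix a prime $p$. All spectra are $p$-complete. Let $\Gamma$ be an open subgroup of $\Z_p^\times=\operatorname{Gal}(\Q_p(\zeta_{p^\infty})/\Q_p)$, let $F$ be its fixed field, and let $\cO_F$ be the ring of integers of $F$. Let $m$ be the least integer with $p^m>2$ and $F\subseteq\Q_p(\zeta_{p^m})$. Put
\[
X_F=\THH(\cO_F;\Z_p),\qquad J_F=KU^{h\Gamma},\qquad
j_F=\tau_{\ge0}J_F\times_{H\pi_0J_F}H\Z_p,
\]
where $\Gamma$ acts by Adams operations. Thus $J_{\Q_p}$ is the $K(1)$-local sphere. The ring $j_F$ is the connective cover of $J_F$, except that a summand $\Z/2$ is removed from $\pi_0$ when $p=2$ and $-1\in\Gamma$. We give $j_F$ the trivial cyclotomic structure.

For a connective $\E_\infty$-ring $Y$ with circle action and a cyclic $p$-group $G$, put
\[
\sh Y=\tau_{\ge0}Y^{tC_p},\qquad
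\underline Y_G=\tau_{\ge0}(Y^{EG_+}).
\]
The first is the cyclotomic shift of Nikolaus and Scholze. The second is a genuine commutative $G$-ring with $H$-fixed points $\tau_{\ge0}Y^{hH}$. For $Y=HA$ it is the spectrum of the constant Tambara functor $\underline A$.

Our main theorem recovers $X_F$ from topological $K$-theory.

\begin{theorem}\label{thm:main}
Let $p$ be any prime, and let $F$ and $m$ be as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an equivalence of cyclotomic $\E_\infty$-rings $\sh^m(j_F)\simeq X_F$. In particular,
\[
\THH(\Z;\Z_2)\simeq\sh(\sh(j_{\Q_2})).
\]
\item For every $r\ge0$ there is an equivalence of genuine commutative $C_{p^r}$-rings
\[
\Phi^{C_{p^m}}\bigl(\underline{j_F}_{\,C_{p^{m+r}}}\bigr)\simeq X_F .
\]
The $RO(C_{p^r})$-graded Tambara functor of $X_F$ is therefore the Euler localization described in Corollary~\ref{cor:tambara}.
\item Conversely, let $F'$ be any finite extension of $\Q_p$. Suppose that $\THH(\cO_{F'};\Z_p)\simeq\sh^rY$ as cyclotomic $\E_\infty$-rings, where $r\ge1$ and $Y$ is connective with trivial cyclotomic structure. Then $F'$ embeds in $\Q_p(\zeta_{p^r})$.
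\item For the perfectoid ring $\Z_p^{\mathrm{cyc}}=\Z_p[\zeta_{p^\infty}]^\wedge_p$, there is an equivalence of cyclotomic $\E_\infty$-rings $\colim_r\sh^r(ku)\simeq\THH(\Z_p^{\mathrm{cyc}};\Z_p)$.
\end{enumerate}
\end{theorem}

The case $F=\Q_p$ has the following consequence for algebraic $K$-theory.

\begin{theorem}\label{thm:k-theory}
For every prime $p$ and every connective $\E_1$-ring $R$, there is a natural fiber sequence
\[
\Sigma\LK\bigl(\THH(R)_{h\T}\bigr)\longrightarrow\LK K(R)\longrightarrow\LK K(\pi_0R).
\]
The same holds with $\TC$ in place of $K$.
\end{theorem}

The proof of Theorem~\ref{thm:main} uses the Tate orbit lemma to replace all shifts but the last by homotopy fixed points. The remaining Tate spectrum is computed from representation rings. We then show that \emph{every} $\E_\infty$-map from it to $X_F^{tC_p}$ is an equivalence, so no classes have to be followed through the trace map.

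Our starting point is Zhang's calculation \cite{Zhang} of the $RO(C_{p^n})$-graded Tambara functor of $\THH$ for $p$-torsionfree perfectoid rings and perfect $\F_p$-algebras $k$. In characteristic $p$ it rests on an equivalence of genuine commutative rings
\[
\Phi^{C_p}H\underline{W(k)}\simeq\THH(k)
\]
\cite[Appendix~C]{Zhang}. This refines the equivalence $\sh(H\Z_p)\simeq\THH(\F_p)$ of \cite[Section~IV.4]{NS} and its genuine form at odd primes in \cite{AMR}. Theorem~\ref{thm:main} is the counterpart in mixed characteristic, with the image of $J$ in place of the constant functor. For $\Z$, the representation-graded groups were computed modulo $p$ by Angeltveit and Gerhardt \cite{AG}, and the ranks and orders needed for truncated polynomial algebras were found in \cite{AGH}.

The link between $\THH(\Z)$ and the image of $J$ goes back to B\"okstedt and Madsen \cite{BoMa} at odd primes and to Rognes \cite{Rognes} at $2$. The closest earlier work is that of Devalapurkar and Raksit \cite{DR}. They proved Theorem~\ref{thm:main}(i) for $F=\Q_p$ and odd $p$. They also proved Theorem~\ref{thm:k-theory} for odd $p$, as part of a cartesian square. Devalapurkar \cite{Dev} treated $\Z_p[\zeta_p]$ for odd $p$, and we claim no novelty for that ring. The plan of mapping the image of $J$ into $\TC$ by the Lichtenbaum--Quillen property and then comparing Tate spectra is taken from \cite{DR}.

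Devalapurkar and Raksit remark that no analogue of their spectrum seems to play the same role at $p=2$. They point to forthcoming work with Hahn and Yuan for a possible substitute, which we have not seen. Our answer at $2$ is that a second shift is needed. Part~(i) is new for every $F$ at $p=2$ and for every wildly ramified $F$ at odd $p$. Our proof of Theorem~\ref{thm:k-theory} adapts the method of \cite{AMMN,DR}, but uses no nilpotence theorem.

We fix some notation. The circle group is $\T$, and $\T/C_{p^r}$ is identified with $\T$ by the $p^r$th power. Cyclotomic spectra are $p$-typical in the sense of \cite{NS}: they have a $\T$-action and an equivariant map $\varphi:Y\to Y^{tC_p}$. The genuine commutative structure on $\THH(-;\Z_p)$ is the one in \cite[Section~1]{Zhang}. Homotopy fixed points for profinite groups are continuous. When $F$ is fixed we write $\cO$, $J$ and $j$ for $\cO_F$, $J_F$ and $j_F$, and $\fd$ for the different of $F/\Q_p$.

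Section~\ref{sec:shift} collects formal properties of the shift. Section~\ref{sec:comparison} proves parts (i)--(iii) of Theorem~\ref{thm:main}, and Section~\ref{sec:k-theory} proves Theorem~\ref{thm:k-theory}. The Tate spectra used in Section~\ref{sec:comparison} are computed in Appendix~\ref{app:tate}. Part~(iv) is proved in Appendix~\ref{app:perfectoid}.

\section{The cyclotomic shift}\label{sec:shift}

Throughout this section, $Y$ is a connective $\E_\infty$-ring with $\T$-action.

\begin{definition}
Put $hY=\tau_{\ge0}Y^{hC_p}$, so that $h^rY\simeq\tau_{\ge0}Y^{hC_{p^r}}$. If $Y$ is cyclotomic, its Frobenius factors through a map $\bar\varphi:Y\to\sh Y$. Then $\sh Y$ is cyclotomic with Frobenius induced by $\sh(\bar\varphi)$, and $\bar\varphi$ is a map of cyclotomic $\E_\infty$-rings \cite[Section~IV.4]{NS}.
\end{definition}

Since $Y_{hC_p}$ is connective, the norm sequence restricts to a cofiber sequence
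\begin{equation}\label{eq:norm-sequence}
Y_{hC_p}\longrightarrow hY\longrightarrow\sh Y.
\end{equation}
The Tate construction cannot distinguish its last two terms.

\begin{proposition}\label{prop:h-versus-sh}
For $r\ge0$, the natural map $(h^rY)^{tC_p}\to(\sh^rY)^{tC_p}$ is an equivalence.
\end{proposition}

\begin{proof}
The Tate orbit lemma \cite[Lemma~I.2.1]{NS} says that $(Z_{hC_p})^{tC_p}=0$ for bounded-below $Z$. By \eqref{eq:norm-sequence}, the map $h^rY\to\sh(h^{r-1}Y)$ induces an equivalence on $(-)^{tC_p}$. The map $\sh(h^{r-1}Y)\to\sh^rY$ is an equivalence by induction on $r$.
\end{proof}

The next observation replaces the nilpotence arguments of \cite{DR}.

\begin{proposition}\label{prop:null-frobenius}
Suppose that $Y$ is cyclotomic, and let $Q$ be the cofiber of $\bar\varphi:Y\to\sh Y$. For connective cyclotomic spectra $Z$, there is a natural equivalence
\[
\TC(Z\otimes Q)\simeq\Sigma(Z\otimes Q)_{h\T}.
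\]
\end{proposition}

\begin{proof}
The Frobenius of $\sh Y$ is the composite $\sh Y\to Y^{tC_p}\to(\sh Y)^{tC_p}$. So the Frobenius map of the arrow $\bar\varphi$ factors as
\[
(Y\to\sh Y)\longrightarrow(Y^{tC_p}=Y^{tC_p})\longrightarrow\bigl(Y^{tC_p}\to(\sh Y)^{tC_p}\bigr).
\]
Taking cofibers gives an equivariant nullhomotopy of the Frobenius of $Q$, and hence of the Frobenius of $Z\otimes Q$. Therefore $\TC(Z\otimes Q)$ is the fiber of the canonical map $(Z\otimes Q)^{h\T}\to(Z\otimes Q)^{t\T}$.
\end{proof}

We turn to genuine rings. The functor $Y\mapsto\underline Y_G$ is right adjoint to the forgetful functor from connective genuine commutative $G$-rings to connective $\E_\infty$-rings with $G$-action. Indeed, Borel completion takes $\E_\infty$-rings to genuine commutative rings \cite[Section~2]{HillMeier}. Connective covers of genuine commutative rings exist because the free commutative ring on a connective $G$-spectrum is connective.

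\begin{proposition}\label{prop:geometric}
For $G=C_{p^r}$ with $r\ge1$, there is a natural equivalence of genuine commutative $G/C_p$-rings
\[
\Phi^{C_p}\underline Y_G\simeq\underline{\sh Y}_{\,G/C_p}.
\]
\end{proposition}

\begin{proof}
Let $W$ be the cofiber of $\underline Y_G\to Y^{EG_+}$. Its homotopy Mackey functors lie in negative degrees, and its underlying spectrum is zero. Hence $\Phi^{C_p}W=W^{C_p}$ also lies in negative degrees. Since $\Phi^{C_p}\underline Y_G$ is connective, it is the connective cover of $\Phi^{C_p}(Y^{EG_+})$.

The last spectrum has underlying spectrum $Y^{tC_p}$. It is Borel complete because $Y^{tC_{p^s}}\simeq(Y^{tC_p})^{hC_{p^{s-1}}}$ \cite[Lemma~II.4.1]{NS}. So the unit of the adjunction is the required equivalence.
\end{proof}

\section{The comparison with THH}\label{sec:comparison}

We use two known facts about $X_F$. By Lindenstrauss and Madsen \cite{LM},
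\begin{equation}\label{eq:thh-groups}
\pi_0X_F=\cO,\qquad\pi_{2i}X_F=0,\qquad\pi_{2i-1}X_F\cong\cO/i\fd\qquad(i\ge1).
\end{equation}
Moreover, the fiber of $\varphi:X_F\to X_F^{tC_p}$ has homotopy only in degrees $\le-2$. This is the Segal conjecture for $\THH$ of a regular ring, in dimension one \cite[Section~4]{BM}; for $\Z_p$ see also \cite{BoMa,Rognes}. Together with \cite[Corollary~II.4.9]{NS}, it gives equivalences
\begin{equation}\label{eq:segal}
\bar\varphi:X_F\xrightarrow{\ \sim\ }\sh X_F,\qquad
X_F\xrightarrow{\ \sim\ }\underline{X_F}_{\,C_{p^r}}.
\end{equation}

\subsection{A map from the image of $J$}

The comparison map comes from algebraic $K$-theory.

\begin{proposition}\label{prop:unit}
There is an $\E_\infty$-map $j_F\to K(\cO_F)$, compatible with inclusions of fields. Hence there is a map of cyclotomic $\E_\infty$-rings $j_F\to X_F$.
\end{proposition}

\begin{proof}
There is a $\Z_p^\times$-equivariant $\E_\infty$-map $KU\to\LK K(\Q_p(\zeta_{p^\infty}))$ \cite[Theorem~1.4]{BCM}. By Galois descent \cite{Thomason}, its $\Gamma$-fixed points give a map $J\to\LK K(F)$. The map $K(F)\to\LK K(F)$ is bijective on $\pi_i$ for $i\ge1$ and injective on $\pi_0$ \cite{HM03,RW}. Since $\pi_0j=\Z_p=\pi_0K(F)$, we obtain a unique lift $j\to K(F)$.

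The residue field of $F$ is $\F_p$. By localization, the cofiber of $K(\cO)\to K(F)$ is $\Sigma K(\F_p)=\Sigma H\Z_p$. Put $B=\tau_{\le1}(K(F)\otimes_{K(\cO)}H\Z_p)$. The cofiber of $H\Z_p\to B$ is again $\Sigma H\Z_p$, so
\[
K(\cO)\simeq K(F)\times_BH\Z_p .
\]
The ring $B$ is an augmented $H\Z_p$-algebra with homotopy in degrees $0$ and $1$. It is therefore the trivial square-zero extension $H\Z_p\oplus\Sigma H\Z_p$ \cite[Section~7.4.1]{HA}.

The cofiber of the unit $\mathbb S\to j$ is $1$-connective with finite $\pi_1$. The same is then true of the cotangent complex $L_j$ \cite[Section~7.4.3]{HA}. Thus the space of $\E_\infty$-maps $j\to B$ over $H\Z_p$, which is $\operatorname{Map}_j(L_j,\Sigma H\Z_p)$, is contractible. So $j\to K(F)$ has a contractible space of lifts to $K(\cO)$. The same argument applies to lifts of $j_F\to K(F')$ for a larger field $F'$ in the tower, which gives compatibility.

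Finally, compose with the trace $K(\cO)\to\TC(\cO)$. The trivial cyclotomic structure is left adjoint to $\TC$ \cite[Section~IV.4]{NS}.
\end{proof}

\subsection{Rigidity of the Tate spectrum}

\begin{definition}\label{def:y}
Put
\[
y=h^{m-1}j,\qquad u=h^{m-1}ku,\qquad P=y^{tC_p},\qquad E=u^{tC_p}.
\]
The map $j\to ku$ makes $E$ a $P$-algebra.
\end{definition}

The following calculation is proved in Appendix~\ref{app:tate}.

\begin{proposition}\label{prop:tate}
The groups $\pi_iy$ are finitely generated over $\Z_p$, and $\pi_0y$ is local with residue field $\F_p$. We have $\pi_*E=\Z_p[\zeta_{p^m}][t_0^{\pm1}]$ with $|t_0|=-2$, and
\[
\pi_0P=\cO,\qquad\pi_{2i}P=0,\qquad\pi_{2i-1}P\cong\cO/i\fd\qquad(i\ge1).
\]
If $i\ge1$ and $a$ generates $i\fd$, there is a class $\mu\in\pi_{2i}(P/a)$ whose image generates $\pi_*(E/a)$ over $\pi_*E$.
\end{proposition}

These classes force every comparison map to be invertible.

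\begin{proposition}\label{prop:rigidity}
Every $\E_\infty$-map $g:P\to X_F^{tC_p}$ is an equivalence.
\end{proposition}

\begin{proof}
Write $P'=X_F^{tC_p}$. By \eqref{eq:segal}, it has the homotopy groups \eqref{eq:thh-groups} in nonnegative degrees. On $\pi_0$, the map $g$ is a $\Z_p$-algebra endomorphism of $\cO$, hence an automorphism. We use it to identify $\pi_0P$ with $\pi_0P'$.

Fix $i\ge1$, and take $a$ and $\mu$ as in Proposition~\ref{prop:tate}. The Bockstein maps are isomorphisms
\begin{equation}\label{eq:bockstein}
\pi_{2i}(P/a)\cong\pi_{2i-1}P\cong\cO/a,\qquad
\pi_{2i}(P'/a)\cong\pi_{2i-1}P'\cong\cO/a .
\end{equation}
In particular $a\mu=0$, so $\mu$ extends to a map of $P$-modules
\[
f:\Sigma^{2i}P/a\longrightarrow P/a .
\]

We claim that $f$ is an equivalence. Its cofiber $D$ is a perfect $P$-module, and $D\otimes_PE=0$ by the choice of $\mu$. The equivariant ring map $u\to H\F_p$ then gives $D\otimes_P(H\F_p)^{tC_p}=0$. As a $y$-module with $\T$-action, each Postnikov truncation of $y/p$ is a finite extension of shifts of $H\F_p$. The Tate construction commutes with the Postnikov limit \cite[Lemma~I.2.6]{NS}, and $D\otimes_P-$ commutes with all limits. Hence
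\[
D/p=D\otimes_P(y/p)^{tC_p}=0 .
\]
Since $D$ is $p$-complete, the claim follows.

By base change, $f$ induces an equivalence $\Sigma^{2i}P'/a\to P'/a$. It sends $1$ to $g(\mu)$, so $g(\mu)$ has annihilator $(a)$ in $\cO$. By \eqref{eq:bockstein}, $g$ is surjective on $\pi_{2i-1}$, and hence bijective. Thus $g$ is an isomorphism in all nonnegative degrees.

Now take $i=p$, so that $a$ is not a unit. The map $g/a$ is an isomorphism in positive degrees and commutes with the periodicity $f$. So it is an equivalence. The cofiber of $g$ is $p$-complete and $p$ divides a power of $a$. Hence $g$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Proposition~\ref{prop:unit} and \eqref{eq:segal} give a map of cyclotomic $\E_\infty$-rings
\[
\sh^mj\longrightarrow\sh^mX_F\simeq X_F .
\]
It is the connective cover of an $\E_\infty$-map
\begin{equation}\label{eq:tate-map}
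P\simeq(\sh^{m-1}j)^{tC_p}\longrightarrow(\sh^{m-1}X_F)^{tC_p}\simeq X_F^{tC_p},
\end{equation}
where the first equivalence is Proposition~\ref{prop:h-versus-sh}. Apply Proposition~\ref{prop:rigidity}.
\end{proof}

For $F=\Q_2$, one shift of $j$ does not suffice. The proof of Lemma~\ref{lem:M} shows that $\pi_0hj\cong\Z_2^2\oplus\Z/2$, and \eqref{eq:norm-sequence} then gives $\pi_0\sh j\cong\Z_2\oplus\Z/2$.

The equivalence \eqref{eq:tate-map} is $\T$-equivariant, so it also describes $\TP$ and $\TR$.

\begin{corollary}\label{cor:tp}
For $r\ge1$ there are equivalences of $\E_\infty$-rings
\[
\TP(\cO_F;\Z_p)\simeq y^{t\T},\qquad\TR^r(\cO_F;\Z_p)\simeq\tau_{\ge0}\,y^{tC_{p^r}}.
\]
For $F=\Q_2$, put $A=\Z_2[[x-2]]$, and let $\psi$ be the automorphism of $A[t^{\pm1}]$ given by
\[
\psi(x)=x^5-5x^3+5x,\qquad\psi(t)=(x^4-3x^2+1)\,t/5 .
\]
For every $i\in\Z$ there is an exact sequence
\[
0\to\TP_{2i}(\Z;\Z_2)\to A\,t^{-i}\xrightarrow{\ \psi-1\ }(x^2-4)A\,t^{-i}\to\TP_{2i-1}(\Z;\Z_2)\to0 .
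\]
\end{corollary}

\begin{proof}
Take homotopy fixed points of \eqref{eq:tate-map} for $\T$ and for $C_{p^{r-1}}$, and use \cite[Lemmas~II.4.1 and II.4.2]{NS} and \eqref{eq:segal}. The exact sequence is Lemma~\ref{lem:real} with $m=2$ and $\psi=\psi^5$.
\end{proof}

\subsection{Geometric fixed points and norms}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Applying Proposition~\ref{prop:geometric} $m$ times, then part~(i), and then \eqref{eq:segal}, we obtain equivalences of genuine commutative $C_{p^r}$-rings
\[
\Phi^{C_{p^m}}\underline j_{\,C_{p^{m+r}}}\simeq\underline{\sh^mj}_{\,C_{p^r}}\simeq\underline{X_F}_{\,C_{p^r}}\simeq X_F.\qedhere
\]
\end{proof}

Let $\varrho:C_{p^{m+r}}\to C_{p^r}$ be the quotient map, and put $\widetilde H=\varrho^{-1}H$ for $H\le C_{p^r}$. Let $\lambda$ be the complex character of $C_{p^{m+r}}$ of weight $p^{m-1}$, with Euler class $a_\lambda$. We obtain the following analogue of the formulas in \cite[Appendix~C]{Zhang}.

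\begin{corollary}\label{cor:tambara}
For $H\le C_{p^r}$ and $V\in RO(H)$,
\[
\pi_V^HX_F\cong\colim_s\ \pi^{\widetilde H}_{\varrho^*V-s\lambda}\,\underline j ,
\]
where the transition maps are multiplication by $a_\lambda$. Products, restrictions, transfers and Weyl actions are induced from $\underline j$. For $H\le H'$, the norm is
\[
N_H^{H'}\bigl(z/a_\lambda^s\bigr)=N_{\widetilde H}^{\widetilde H'}(z)\big/a^s_{\Ind_{\widetilde H}^{\widetilde H'}\lambda}.
\]
\end{corollary}

\begin{proof}
The fixed points of $S^{\infty\lambda}$ are $S^0$ for subgroups containing $C_{p^m}$ and are contractible for all other subgroups. So $\Phi^{C_{p^m}}$ is obtained by inverting $a_\lambda$. The norm is multiplicative and takes $a_\lambda$ to the Euler class of the induced representation. That class is inverted, since the induced representation has no $C_{p^m}$-fixed vectors.
\end{proof}

\subsection{The fields that occur}

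\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
The cyclotomic map $Y\to\sh^rY\simeq\THH(\cO_{F'};\Z_p)$ is adjoint to an $\E_\infty$-map $Y\to\tau_{\ge0}\TC(\cO_{F'})$. The target is $K(\cO_{F'})$ by \cite[Theorem~C]{HM97}. It maps to $K(\overline\Q_p)$, which is $ku$ by \cite{Suslin}. We thus have an $\E_\infty$-map $Y\to ku$. Give both rings the trivial action and apply $\pi_0\sh^r$. By Proposition~\ref{prop:h-versus-sh} and Lemma~\ref{lem:complex}, the result is a $\Z_p$-algebra map
\[
\cO_{F'}\longrightarrow\pi_0\sh^r(ku)=\Z_p[\zeta_{p^r}].
\]
Inverting $p$ gives the embedding.
\end{proof}

In particular, the number $m$ of shifts in part~(i) is the least possible whenever $F\ne\Q_p$.

\section{\texorpdfstring{$K(1)$}{K(1)}-local \texorpdfstring{$K$}{K}-theory}\label{sec:k-theory}

In this section $F=\Q_p$. Thus $J$ is the $K(1)$-local sphere, $m\le2$, and $\sh^mj\simeq\THH(\Z;\Z_p)$.

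\begin{lemma}\label{lem:acyclic}
The spectrum $\sh j$ is $K(1)$-acyclic.
\end{lemma}

\begin{proof}
The map $hj\to J^{hC_p}$ has bounded-above fiber, so it is a $K(1)$-localization. After $K(1)$-localization, the first map in \eqref{eq:norm-sequence} is therefore the norm $\LK(J_{hC_p})\to J^{hC_p}$. This norm is an equivalence by \cite{HS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k-theory}]
Put $Z=\THH(R)$. The map $\THH(R)\to\THH(R\otimes\Z)$ factors through cyclotomic maps
\[
Z\xrightarrow{\ \alpha_0\ }Z\otimes j\xrightarrow{\ \alpha_1\ }Z\otimes\sh j\xrightarrow{\ \alpha_2\ }Z\otimes\sh^mj\simeq\THH(R\otimes\Z).
\]
We apply $\LK\TC$ to each of them.

Modulo $p$, the functor $\TC$ preserves colimits of connective cyclotomic spectra \cite[Section~2]{CMM}. Hence $\TC(Z\otimes j)\simeq\TC(Z)\otimes j$. Since $\mathbb S\to j$ is a $K(1)$-equivalence, $\alpha_0$ induces an equivalence on $\LK\TC$.

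Let $Q_1$ be the cofiber of $j\to\sh j$. By Lemma~\ref{lem:acyclic}, the boundary map $Q_1\to\Sigma j$ is an equivariant $K(1)$-equivalence. By Proposition~\ref{prop:null-frobenius}, the fiber of $\LK\TC(\alpha_1)$ is
\[
\LK\bigl((Z\otimes Q_1)_{h\T}\bigr)\simeq\Sigma\LK(Z_{h\T}).
\]

For odd $p$, the map $\alpha_2$ is the identity. For $p=2$, the cofiber $Q_2$ of $\sh j\to\sh^2j$ is $K(1)$-acyclic, because $\sh^2j$ is an $H\Z$-module. By Proposition~\ref{prop:null-frobenius} again, $\LK\TC(Z\otimes Q_2)=0$. So $\alpha_2$ induces an equivalence.

The functor $\LK K$ on connective $H\Z$-algebras depends only on $\pi_0$ \cite{BCM,LMMT}. The fiber of $K\to\TC$ on connective ring spectra also depends only on $\pi_0$ \cite{DGM}. These two facts give $\LK\TC(R\otimes\Z)\simeq\LK\TC(\pi_0R)$, which proves the theorem for $\TC$. The second fact, applied to $R\to\pi_0R$, gives the theorem for $K$.
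\end{proof}

\appendix

\section{Tate spectra of the image of \texorpdfstring{$J$}{J}}\label{app:tate}

This appendix proves Proposition~\ref{prop:tate}. Put
\[
N=p^{m-1},\qquad C=C_N,\qquad\zeta=\zeta_{p^m},\qquad\cO'=\Z_p[\zeta].
\]
Let $q$ be the tautological character of $\T$. Then $L=q^N$ is the tautological character of the residual circle $\T/C$. The circle in $(-)^{h\T}$ and $(-)^{t\T}$ below is this residual circle.

\subsection{Complex $K$-theory}

The first lemma holds for every $m\ge1$. Let $\beta$ be the Bott class, and put $t_0=(L-1)/\beta$.

\begin{lemma}\label{lem:complex}
We have
\[
\pi_*u^{t\T}=\Z_p[[q-1]][t_0^{\pm1}],\qquad\pi_*u^{tC_p}=\cO'[t_0^{\pm1}],
\]
where $q$ maps to $\zeta$. The map $(\tau_{\ge2}u)^{tC_p}\to u^{tC_p}$ is injective on homotopy groups, with image the ideal $(\zeta_p-1)$. For $b\in\Z_p^\times$, the Adams operation acts on $\pi_*u^{tC_p}$ by
\[
\psi^b\zeta=\zeta^b,\qquad\psi^bt_0=\frac{\zeta_p^b-1}{b(\zeta_p-1)}\,t_0 .
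\]
\end{lemma}

\begin{proof}
By the Atiyah--Segal theorem \cite{AS}, $\pi_*u=\Z_p[\beta][q]/(q^N-1)$ and
\[
\pi_0u^{h\T}=KU^0(B\T)=\Z_p[[q-1]].
\]
The class $t_0$ is the Euler class of $L$, so $u^{h\T}/t_0=u$ and $u^{t\T}=u^{h\T}[t_0^{-1}]$. Since $u$ is connective and even, multiplication by $t_0$ is bijective on $\pi_{2i}u^{h\T}$ for $i\le0$. This gives $\pi_*u^{t\T}$.

The spectrum $u^{tC_p}$ is the quotient of $u^{t\T}$ by the Euler class $(L^p-1)/\beta$ of $L^p$. This class is $t_0$ times the $p^m$th cyclotomic polynomial in $q$. The inclusion of $\tau_{\ge2}u\simeq\Sigma^2u$ is multiplication by $\beta=(L-1)/t_0$. Finally, $\psi^bq=q^b$ and $\psi^b\beta=b\beta$.
\end{proof}

\subsection{A two-term resolution}

Write $\Gamma=\Delta\times\overline{\langle\gamma\rangle}$ with $\Delta$ finite. An open subgroup of $\Z_p^\times$ has one of three types:
\begin{enumerate}[label=\textup{(\Roman*)}]
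\item $\Delta$ has order prime to $p$, and $\gamma=1+p^m$;
\item $p=2$, $\Delta=\{\pm1\}$, and $\gamma=1+2^m$;
\item $p=2$, $m\ge3$, $\Delta$ is trivial, and $\gamma=-(1+2^{m-1})$.
\end{enumerate}
The field $\Q_2$ has type (II) with $m=2$. In every case $J$ is the fiber of $\psi^\gamma-1$ on $KU^{h\Delta}$, and in type (II) we have $KU^{h\Delta}=KO$.

\begin{definition}
Put $\cK=(KU^{h\Delta})^{hC}$ and $k=\tau_{\ge0}\cK$. Let $M$ be the cofiber of $y\to k$. The fiber sequence $J^{hC}\to\cK\to\cK$ gives an equivariant map of $y$-modules $M\to\cK$. Since $M$ is connective, this lifts to a map $M\to k$. The composite $k\to M\to k$ is $\psi^\gamma-1$.
\end{definition}

In type (II), let $\sigma$ be the sign character of $C$. By \cite{AS}, the $KO$-module $\cK$ is the sum of $KO$, $KO\sigma$, and one copy of $KU$ for each conjugate pair of nonreal characters of $C$. The copies of $KU$ lie in the image of realification.

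\begin{lemma}\label{lem:M}
The map $M\to k$ is injective on homotopy groups, and bijective in degrees $\ge2$. Its image in degree $0$ is $(\psi^\gamma-1)\pi_0k$, which is zero in types \textup{(I)} and \textup{(II)}. Its image in degree $1$ is generated by $\eta(1+\sigma)$ in type \textup{(II)}, and is zero otherwise.
\end{lemma}

\begin{proof}
Compare the long exact sequences of $y\to k\to M$ and $J^{hC}\to\cK\to\cK$. The map $y\to J^{hC}$ is bijective on $\pi_i$ for $i\ge1$, which settles degrees $\ge2$. In types (I) and (III) it is also bijective on $\pi_0$, and $\pi_1\cK=0$. The remaining assertions follow in these types. In types (I) and (II), $\psi^\gamma$ fixes the characters of $C$, because $\gamma\equiv1\bmod N$.

In type (II), the operation $\psi^\gamma$ is the identity on $\pi_0\cK$ and on $\pi_1\cK=\F_2\{\eta,\eta\sigma\}$. So there is an exact sequence
\[
0\to\pi_1\cK\to\pi_0J^{hC}\to\pi_0\cK\to0 .
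\]
By the definition of $j$, the group $\pi_0y$ is the kernel of
\[
\pi_0J^{hC}\xrightarrow{\ \operatorname{res}\ }\pi_0J\longrightarrow\pi_0J/\Z_2\cong\pi_1KO .
\]
Both $\eta$ and $\eta\sigma$ map to $\eta$ under this composite. Hence $\pi_0y\to\pi_0k$ is surjective, with kernel generated by $\eta(1+\sigma)$. The map $\pi_1y\to\pi_1k$ is surjective as well. This gives $\pi_0M$ and $\pi_1M$.
\end{proof}

The same sequences show that each $\pi_iy$ is finitely generated, and that $\pi_0y$ maps to the local ring $\pi_0u$ with square-zero kernel. This proves the first sentence of Proposition~\ref{prop:tate}.

\subsection{Real $K$-theory}

Assume that $\Gamma$ has type (II). Put
\[
x=q+q^{-1},\qquad A=\Z_2[[x-2]],\qquad
w=(q-q^{-1})(q^{N/2}-q^{-N/2})\in A .
\]
For $s\ge1$, the representation $L^s$ has the square root $q^{sN/2}$, so it is spin. The Atiyah--Bott--Shapiro orientation \cite{ABS} gives an equivariant equivalence $S^{-L^s}\otimes KO\simeq\Sigma^{-2}KO$. Take $C$-homotopy fixed points and then $(-2)$-connective covers. Since $C$ acts trivially on $L$, we obtain an equivalence of $k$-modules with action of the residual circle,
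\begin{equation}\label{eq:thom}
S^{-L^s}\otimes k\simeq\Sigma^{-2}k .
\end{equation}
The resulting Euler class in $\pi_{-2}k^{h\T}$ complexifies to $(q^{sN/2}-q^{-sN/2})/\beta$. Let $t$ be this class for $s=1$. It is a unit in $k^{t\T}$.

\begin{lemma}\label{lem:real}
Complexification identifies $\pi_*k^{t\T}$ with $A[t^{\pm1}]$. The map $M^{t\T}\to k^{t\T}$ is injective on homotopy groups, with image $wA[t^{\pm1}]$.
\end{lemma}

\begin{proof}
Consider the Tate spectral sequence for $k^{t\T}$. Let $c$ generate $H^2(B\T;\Z)$, so that $d_2c=\eta c^2$. The class $t$ complexifies to $q^{-N/2}t_0$, so it is represented by $\sigma c$. It is a permanent cycle, and the Leibniz rule gives
\[
d_2\sigma=\eta\sigma c=\eta t .
\]
The classes in $ko_*$ are permanent cycles. So are the classes in the image of realification $u\to k$, since $u$ is even. Thus $E_2=(\pi_*k)[t^{\pm1}]$, and
\begin{equation}\label{eq:d2}
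d_2(b_0+b_1\sigma+z)=\eta b_1t
\end{equation}
for $b_0,b_1\in ko_*$ and $z$ in the $ku$-summands. The $E_3$-page is the Laurent extension in $t$ of
\[
ko_*/\eta\ \oplus\ \operatorname{Ann}_{ko_*}(\eta)\,\sigma\ \oplus\ (\text{the $ku$-summands}).
\]
This is concentrated in even degrees, so the spectral sequence collapses.

By Lemma~\ref{lem:M}, the $E_2$-page for $M$ is a subcomplex of that for $k$. In row $1$ it is generated by $\eta(1+\sigma)$, and $d_2(\eta(1+\sigma))=\eta^2t$ by \eqref{eq:d2}. Hence the $E_3$-page for $M$ is exactly the part of the $E_3$-page for $k$ in positive rows. It follows that $\pi_*M^{t\T}$ injects into $\pi_*k^{t\T}$, with image the kernel of the map to $\pi_*(H\pi_0k)^{t\T}$.

Since $k^{t\T}$ is even, its homotopy injects into that of $(k\otimes C\eta)^{t\T}$. By Wood's equivalence $ko\otimes C\eta\simeq ku$, the map $k\otimes C\eta\to u$ is an injection on homotopy groups between even spectra. So it induces an injection on $\pi_*(-)^{t\T}$. Thus $\pi_0k^{t\T}$ embeds in the $\psi^{-1}$-invariants of $\Z_2[[q-1]]$. That ring is free over $A$ on $1$ and $q$. Its invariants are $A$, and its anti-invariants are $(q-q^{-1})A$. On the other hand, $\pi_0k^{t\T}$ receives $\pi_0k^{h\T}=KO^0(B\T)=A$. Therefore $\pi_*k^{t\T}=A[t^{\pm1}]$.

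Finally, $\pi_0k$ injects into $\pi_0u$. So $\pi_0M^{t\T}$ consists of the elements of $A$ that are divisible by the anti-invariant element $q^{N/2}-q^{-N/2}$ in $\Z_2[[q-1]]$. These form the ideal $wA$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tate}}

We use the fiber sequence of $P$-modules
\[
P\longrightarrow k^{tC_p}\xrightarrow{\ \theta\ }M^{tC_p}.
\]
The composite of $\theta$ with $M^{tC_p}\to k^{tC_p}$ is $\psi^\gamma-1$. The different of $\cO'$ over $\Z_p$ is $p^m(\zeta_p-1)^{-1}\cO'$. Let $\fd'$ be the different of $\cO'$ over $\cO$.

\smallskip
\emph{Types \textup{(I)} and \textup{(II)}.} We first show that
\begin{equation}\label{eq:two-terms}
\pi_*k^{tC_p}=\cO[t^{\pm1}]\subseteq\pi_*E,\qquad
\pi_*M^{tC_p}=\fc[t^{\pm1}],\qquad
\fc\cO'=(\zeta_p-1)\fd',
\end{equation}
for a unit $t$ of degree $-2$ and an ideal $\fc$ of $\cO$.

In type (I), we have $k=u^{h\Delta}$ and $M=(\tau_{\ge2}u)^{h\Delta}$ by Lemma~\ref{lem:M}. Take $\Delta$-invariants in Lemma~\ref{lem:complex}. Each $\psi^bt_0$ is congruent to $t_0$ modulo the maximal ideal of $\cO'$, so the average $t$ of $t_0$ over $\Delta$ is an invariant unit. We obtain $\fc=\cO\cap(\zeta_p-1)\cO'$. In $\cO'$, the element $\zeta_p-1$ has valuation $N\equiv1\bmod|\Delta|$, and $\fd'$ has valuation $|\Delta|-1$. This proves \eqref{eq:two-terms}.

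In type (II), Lemma~\ref{lem:M} identifies $M$ with the fiber of
\[
\tau_{\ge1}k\longrightarrow\Sigma H\bigl(\pi_1k/\eta(1+\sigma)\bigr).
\]
So $M$ is an equivariant $k$-module. By \eqref{eq:thom} with $s=2$, the spectra $k^{tC_2}$ and $M^{tC_2}$ are the quotients of $k^{t\T}$ and $M^{t\T}$ by $q^{N/2}+q^{-N/2}$. The quotient of $A$ by this element is $\Z_2[\zeta+\zeta^{-1}]=\cO$. The image of $w$ in $\cO$ is $2\sqrt{-1}\,(\zeta-\zeta^{-1})$, which is nonzero, and $\fd'=(\zeta-\zeta^{-1})$. So Lemma~\ref{lem:real} proves \eqref{eq:two-terms}.

In both types, \eqref{eq:two-terms} gives $\fc\fd=p^m\cO$. By Lemma~\ref{lem:complex}, $\psi^\gamma$ acts on $\pi_{2i}E$ by $\gamma^i$. So $\theta$ is given in degree $2i$ by
\[
\gamma^i-1:\cO\longrightarrow\fc,\qquad(\gamma^i-1)\cO=ip^m\cO=i\fd\fc .
\]
Its kernel and cokernel are the stated homotopy groups of $P$. If $a$ generates $i\fd$, then $\theta(t^{-i})\in a\fc\,t^{-i}$. Hence $t^{-i}$ lifts to the required class $\mu\in\pi_{2i}(P/a)$.

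\smallskip
\emph{Type \textup{(III)}.} Here $k=u$. Let $\tau$ be the action of $\gamma$ on $\cO'$, so that $\tau\zeta=-\zeta^{-1}$. The element $\varpi=\zeta-\zeta^{-1}$ is a uniformizer of $\cO$, and $\varpi^2$ divides $2$. We have
\[
\cO'=\cO\oplus\cO\zeta,\qquad\tau\zeta=\varpi-\zeta,\qquad
\fd'=(\zeta+\zeta^{-1})=\varpi\cO',\qquad\fd=(2^{m-1}/\varpi).
\]

By Lemma~\ref{lem:M}, the cofiber of $M\to u$ is $H\Lambda$. Here $\Lambda$ is the module of coinvariants of $q\mapsto q^{-1}$ on $\Z_2[q]/(q^N-1)$, which is free over $\Z_2$. The map $\pi_*E\to\pi_*(H\Lambda)^{tC_2}=(\Lambda/2)[t_0^{\pm1}]$ is surjective. Hence $\pi_*M^{tC_2}=\fc[t_0^{\pm1}]$, where
\[
\fc=2\cO'+(\tau-1)\cO'=\cO\varpi\oplus\cO\,2\zeta .
\]
By Lemma~\ref{lem:complex}, $\theta$ is the map $\gamma^i\tau-1:\cO'\to\fc$ in degree $2i$. For $i=0$ its kernel is $\cO$. In the bases $(1,\zeta)$ and $(\varpi,2\zeta)$, its matrix is
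\[
\begin{pmatrix}(\gamma^i-1)/\varpi&\gamma^i\\[2pt]0&-(\gamma^i+1)/2\end{pmatrix}.
\]
One entry is a unit, and the determinant $-(\gamma^{2i}-1)/2\varpi$ generates $i\fd$. So for $i\ge1$ the map is injective, with cokernel $\cO/i\fd$. Finally, put
\[
z=\gamma^i-\frac{\gamma^i-1}{\varpi}\,\zeta .
\]
This is a unit of $\cO'$ because $\varpi^2$ divides $2$, and
\[
(\gamma^i\tau-1)z=\frac{\gamma^{2i}-1}{2\varpi}\cdot2\zeta\in a\fc .
\]
Hence $zt_0^{-i}$ lifts to the required class $\mu$. \qed

\section{The cyclotomic perfectoid ring}\label{app:perfectoid}

We prove Theorem~\ref{thm:main}(iv). Put $X=\THH(\Z_p^{\mathrm{cyc}};\Z_p)$. By \cite[Theorem~6.1 and Proposition~6.2]{BMS}, the map $\bar\varphi:X\to\sh X$ is an equivalence, and
\[
\pi_*X^{tC_p}=\Z_p^{\mathrm{cyc}}[v^{\pm1}],\qquad|v|=2 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iv)}]
For $p^n>2$, let $j_n=j_{\Q_p(\zeta_{p^n})}$. This is the fiber of $\psi^\gamma-1:ku\to\tau_{\ge2}ku$ with $\gamma=1+p^n$. The map $j_n/p\to ku/p$ is bijective on even homotopy groups, and $j_n/p\to j_{n+1}/p$ is zero on odd homotopy groups. Hence $\colim_nj_n\simeq ku$ after $p$-completion. The compatible maps of Proposition~\ref{prop:unit} therefore give a map of cyclotomic $\E_\infty$-rings $ku\to X$.

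We obtain compatible maps $\sh^r(ku)\to\sh^rX\simeq X$. For $r\ge1$, Proposition~\ref{prop:h-versus-sh} and Lemma~\ref{lem:complex} show that the $r$th map is the connective cover of a ring map with homotopy groups
\[
\Z_p[\zeta_{p^r}][t_0^{\pm1}]\longrightarrow\Z_p^{\mathrm{cyc}}[v^{\pm1}].
\]
This map takes $\zeta_{p^r}$ to a primitive $p^r$th root of unity and takes $t_0$ to a unit. So in each even degree, the colimit over $r$ is the inclusion $\Z_p[\zeta_{p^\infty}]\subseteq\Z_p^{\mathrm{cyc}}$, up to multiplication by a unit. It becomes an isomorphism after $p$-completion.
\end{proof}

\end{document}
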